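\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}[thm]{Theorem}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{ccote}[thm]{}

\newcommand{\cali}{{\mathcal I}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bbz}{{\mathbb Z}}
\newcommand{\repi}{{\rm Rep}^G(\cali)}
\newcommand{\sbun}{{\rm SBun}^G_\Gamma}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Split equivariant bundles and averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hambleton and Hausmann which classifies split $\Gamma$-equivariant principal $G$-bundles by representations of the isotropy groupoid. A single averaged matrix-valued function provides both the local trivializations of the bundle attached to a representation and the local conjugations of that representation. No equivariant homotopy theory is used. The proof also shows that the local maximality hypothesis can be removed, and that $\Gamma$ need not be a Lie group.
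\end{abstract}
\maketitle

\section*{Introduction}

This note concerns the classification of equivariant principal bundles by the action of the stabilizers on the fibres. Let $\Gamma$ and $G$ be topological groups and let $X$ be a $\Gamma$-space, all Hausdorff. A locally trivial principal $G$-bundle $E\to X$ is \emph{$\Gamma$-equivariant} when the action of $\Gamma$ is lifted to a left action on $E$ commuting with the right action of $G$. For the general theory, see T.~tom Dieck \cite[I.8]{D} and R.~Lashof \cite{La}.

I.~Hambleton and J.-C.~Hausmann \cite{HH} call $X$ \emph{split} over its orbit space $A$ when a section $\varphi\colon A\to X$ of the orbit map is given. They call an equivariant bundle \emph{split} when its pull-back by $\varphi$ is trivial. The stabilizers along the section form the \emph{isotropy groupoid}
$$
\cali=\{(\gamma,a)\in\Gamma\times A\mid \gamma\varphi(a)=\varphi(a)\},
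$$
and their action on the fibres of a split bundle defines its \emph{isotropy representation}, an element of
$$
\repi={\rm Hom}(\cali,G)\big/{\rm Map}(A,G).
$$
Our purpose is to give a direct proof of the following form of their classification theorem.

\begin{thma}
Let $\Gamma$ be a compact group and $G$ a compact Lie group. Let $X$ be a split $\Gamma$-space over a locally compact space $A$, with isotropy groupoid $\cali$.
\begin{enumerate}
\item The isotropy representation is a bijection from the set of isomorphism classes of split $\Gamma$-equivariant principal $G$-bundles over $X$ onto $\repi$.
\item If $\cali$ is weakly locally maximal, then every continuous representation of $\cali$ in $G$ is locally maximal.
\end{enumerate}
\end{thma}

The terminology is recalled in \ref{defi} and \ref{isor}, and the proof occupies \ref{model}--\ref{classi}. In \cite[Theorem~A and Theorem~3.2]{HH}, it is assumed in addition that $\Gamma$ is a Lie group and that $\cali$ is locally maximal. The set $\repi$ is defined as above in the introduction of \cite{HH}, whereas in \cite[\S 3.2]{HH} only locally maximal representations are admitted. By (ii) the two definitions agree, so Theorem~A contains both versions of the statement.

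The original proof, the only one we know of, has three main steps. First, $X$ is reconstructed from $\cali$, and a neighbourhood of each orbit is deformed equivariantly onto that orbit \cite[Proposition~2.1 and Lemma~2.3]{HH}. Next, isotropy representations are shown to be locally maximal \cite[Lemma~3.1]{HH}, by means of two general theorems on equivariant bundles: equivariant local triviality and homotopy invariance \cite[I.8.10 and I.8.15]{D}. Finally, a space $E_\alpha$ is attached to each locally maximal representation $\alpha$, and is given bundle charts built from local sections of $\Gamma\to\Gamma/\cali_a$.

From \cite{HH} we keep the space $E_\alpha$ and the short argument for injectivity. The rest is replaced by one construction. Near the fibre over $\varphi(a)$, an integral produces a $G$-valued function $f$ on $E_\alpha$ with
$$
f(kzg)=\alpha_a(k)\,f(z)\,g\qquad (k\in\cali_a,\ g\in G).
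$$
Equivariance in $g$ makes $f$ a bundle chart, and equivariance in $k$ shows that $\alpha$ is locally maximal.

The device of extending a matrix-valued function and then averaging it is due to A.~Gleason \cite{Gl}. Followed by a retraction onto an orbit, it is the classical route to the slice theorem (see G.~D.~Mostow \cite{Mo} and \cite[I.2 and II.5]{Br}), on which the local theory of equivariant bundles in \cite{La} and \cite{D} rests. Our contribution is to apply it to the group $\cali_a\times G$ acting on $E_\alpha$, before $E_\alpha$ is known to be a bundle. We carry out the argument in full and use none of these results.

The same proof also covers the second classification theorem of \cite{HH}, which deals with $\Gamma$-CW-complexes for a non-compact Lie group $\Gamma$ (see \ref{cw}). In \ref{proper} we show:

\begin{thmb}
Let $G$ be a compact Lie group and let $X$ be a split $\Gamma$-space over a paracompact space $A$, where $\Gamma$ is a locally compact group acting properly. Then the conclusions of Theorem~A hold, and every bundle over $X$ is numerable.
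\end{thmb}

\tableofcontents

\section{Preliminaries}\label{preli}

Compact, locally compact, paracompact and normal spaces are understood to be Hausdorff. The proof of Theorem~A uses the following textbook facts (see \cite{Bo}, \cite{En} and \cite{BD}).

\begin{itemize}
\item A quotient map remains a quotient map when it is restricted over an open or a closed subset of its target, or multiplied by the identity of a locally compact space. The quotient of a compact space by an equivalence relation with closed graph is Hausdorff.
\item A continuous map from a closed subset of a normal space to $\bbr^m$ extends continuously to the whole space (Tietze).
\item A compact group has a bi-invariant probability measure (Haar). Integrating a jointly continuous function over the group gives a continuous function of the remaining variables.
\item A compact Lie group is isomorphic to a closed subgroup of some $O(n)$.
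\end{itemize}

Throughout, $G$ is a compact Lie group, regarded in this way as a submanifold of the Euclidean space $M$ of real $n\times n$ matrices.

\begin{Lemma}\label{retract}
There are an open set $N\subset M$ containing $G$, with $GNG=N$, and a continuous map $r\colon N\to G$ such that $r(gmg')=g\,r(m)\,g'$ for all $m\in N$ and $g,g'\in G$.
\end{Lemma}

\begin{proof}
Let $N$ be the open $\varepsilon$-neighbourhood of $G$. As for any compact submanifold of a Euclidean space, if $\varepsilon$ is small then each $m\in N$ has a unique nearest point $r(m)\in G$, and $r$ is continuous \cite[Chapter~2, \S 3]{GP}. The maps $m\mapsto gmg'$ are isometries of $M$ preserving $G$, so they preserve $N$ and commute with $r$.
\end{proof}

\section{Split equivariant bundles}\label{split}

\subsection{Definitions}\label{defi}
We follow the terminology of \cite{HH}. Let $\Gamma$ be a locally compact group. A \emph{split $\Gamma$-space over $A$} consists of a Hausdorff $\Gamma$-space $X$, a continuous map $\pi\colon X\to A$ whose fibres are the orbits, and a continuous section $\varphi$ of $\pi$. (On the Hausdorff condition, see \ref{hausdorff}.) Its isotropy groupoid $\cali$ is closed in $\Gamma\times A$, because $X$ is Hausdorff. We write $\cali_a\subset\Gamma$ for the stabilizer of $\varphi(a)$.

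A \emph{continuous representation} of $\cali$ is a continuous map $\alpha\colon\cali\to G$ such that each $\alpha_a=\alpha(\,\cdot\,,a)\colon\cali_a\to G$ is a homomorphism. Its \emph{conjugate} by a continuous map $\psi\colon A\to G$ is given by the homomorphisms $\psi(a)^{-1}\alpha_a\,\psi(a)$. The set of conjugacy classes is $\repi$.

The groupoid $\cali$ is \emph{weakly locally maximal} if every $a\in A$ has a neighbourhood $U$ with $\cali_u\subset\cali_a$ for all $u\in U$. The \emph{locally maximal} groupoids of \cite{HH} satisfy this condition together with a contractibility condition, which we shall not need. A representation $\alpha$ is \emph{locally maximal} if, for every $a$, there are such a $U$ and a continuous map $c\colon U\to G$ with
$$
\alpha_u(h)=c(u)\,\alpha_a(h)\,c(u)^{-1}\qquad(u\in U,\ h\in\cali_u).
$$

\subsection{The isotropy representation}\label{isor}
Let $\sbun(X)$ be the set of isomorphism classes of split $\Gamma$-equivariant principal $G$-bundles over $X$. To say that $E\to X$ is split means that $\varphi$ has a continuous lifting $s\colon A\to E$. The formula
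\begin{equation}\label{iso}
h\,s(a)=s(a)\,\alpha_a(h)\qquad(h\in\cali_a)
\end{equation}
then defines a representation $\alpha$, whose continuity is read in local trivializations. The other liftings are the maps $s\psi$, with $\psi\colon A\to G$ continuous, and $s\psi$ yields the conjugate of $\alpha$ by $\psi$. An isomorphism of bundles carries a lifting to a lifting with the same $\alpha$. Hence $E\mapsto[\alpha]$ is a well defined map
$$
\Phi\colon\sbun(X)\to\repi ,
$$
and every representative of $\Phi(E)$ comes from some lifting.

\subsection{The space attached to a representation}\label{model}
Let $\alpha$ be any continuous representation of $\cali$. As in \cite{HH}, let $E_\alpha$ be the quotient of $\Gamma\times A\times G$ by the equivalence relation
$$
(\gamma h,a,g)\sim(\gamma,a,\alpha_a(h)g)\qquad(h\in\cali_a).
$$
The formula $\gamma'[\gamma,a,g]g'=[\gamma'\gamma,a,gg']$ defines commuting actions of $\Gamma$ and $G$, which are continuous since both groups are locally compact. Define continuous maps $p\colon E_\alpha\to X$ and $s\colon A\to E_\alpha$ by
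$$
p[\gamma,a,g]=\gamma\varphi(a),\qquad s(a)=[1,a,1].
$$
Then $p$ is $\Gamma$-equivariant, and $s$ is a lifting of $\varphi$ satisfying \eqref{iso}. Each point above $\gamma\varphi(a)$ equals $[\gamma,a,g]$ for exactly one $g$, so the fibres of $p$ are free $G$-orbits. For $B\subset A$, put $E_B=p^{-1}(\pi^{-1}(B))$.

\begin{Lemma}\label{top}
Suppose that $\Gamma$ is compact and $A$ is locally compact. Then $p$ is a quotient map, and each point of $A$ has a neighbourhood $B$ such that $E_B$ is normal.
\end{Lemma}

\begin{proof}
Let $B\subset A$ be compact. Being closed in $E_\alpha$, the space $E_B$ is the quotient of the compact space $\Gamma\times B\times G$ by $\sim$. The graph of this relation is a continuous image of the compact space $\big(\cali\cap(\Gamma\times B)\big)\times\Gamma\times G$, so it is closed. Thus $E_B$ is compact Hausdorff, hence normal, and $p\colon E_B\to\pi^{-1}(B)$ is a closed map. The interiors of the sets $\pi^{-1}(B)$ cover $X$, so $p$ itself is a closed surjection.
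\end{proof}

\subsection{The averaging lemma}\label{averaging}

\begin{Lemma}[Averaging]\label{key}
Suppose that the conclusion of Lemma~\ref{top} holds. Let $a\in A$ be such that $K=\cali_a$ is compact. Then there are a $K$-invariant open neighbourhood $W$ of $\varphi(a)$ in $X$ and a continuous map $f\colon p^{-1}(W)\to G$ such that
\begin{equation}\label{equiv}
f(kzg)=\alpha_a(k)\,f(z)\,g\qquad(k\in K,\ z\in p^{-1}(W),\ g\in G).
\end{equation}
\end{Lemma}

\begin{proof}
Choose a neighbourhood $B$ of $a$ with $E_B$ normal. Since $G$ is compact, $g\mapsto s(a)g$ is a closed embedding of $G$ in $E_B$. By Tietze's theorem, there is a continuous map $F_0\colon E_B\to M$ with $F_0(s(a)g)=g$ for all $g\in G$. Define a continuous map $F\colon E_B\to M$ by
$$
F(z)=\int_K\int_G\alpha_a(k)^{-1}\,F_0(kzg)\,g^{-1}\,dg\,dk .
$$
The invariance of the Haar measures gives $F(kzg)=\alpha_a(k)F(z)g$. By \eqref{iso}, we have $F_0(k\,s(a)\,g)=\alpha_a(k)g$, so $F(s(a))=1$.

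Take $N$ and $r$ from Lemma~\ref{retract}. The set $V=F^{-1}(N)\cap E_{{\rm int}\,B}$ is open in $E_\alpha$, contains $s(a)$, and is invariant under $K$ and $G$. Therefore $V=p^{-1}(W)$ for a $K$-invariant set $W$ containing $\varphi(a)$, and $W$ is open because $p$ is a quotient map. The map $f=r\circ F$ on $V$ satisfies \eqref{equiv}.
\end{proof}

\subsection{The classification theorem}\label{classi}
We can now prove Theorem~A.

\begin{Theorem}[Classification]\label{main}
Let $X$ be a split $\Gamma$-space over $A$, with $\Gamma$ compact and $A$ locally compact. Then $\Phi\colon\sbun(X)\to\repi$ is bijective. If $\cali$ is weakly locally maximal, then all its continuous representations in $G$ are locally maximal.
\end{Theorem}

\begin{proof}
Let $\alpha$ be a continuous representation, let $a\in A$, and take $W$ and $f$ from Lemma~\ref{key}.

\emph{Surjectivity.} By \eqref{equiv}, the map $z\mapsto z\,f(z)^{-1}$ is constant on the fibres of the quotient map $p^{-1}(W)\to W$, so it descends to a continuous section $\sigma$ of $p$ over $W$. Then $(p,f)\colon p^{-1}(W)\to W\times G$ is a $G$-homeomorphism, with inverse $(x,g)\mapsto\sigma(x)g$. Thus $p$ is trivial over $W$, and hence over each translate $\gamma W$. As $a$ and $\gamma$ vary, these sets cover $X$. So $E_\alpha$ is a $\Gamma$-equivariant principal $G$-bundle, and the lifting $s$ shows that it is split, with $\Phi(E_\alpha)=[\alpha]$.

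\emph{Injectivity.} Let $E$ be a split bundle with $\Phi(E)=[\alpha]$, and choose a lifting $s'\colon A\to E$ which yields $\alpha$. By \eqref{iso}, the formula $[\gamma,u,g]\mapsto\gamma\,s'(u)\,g$ defines a continuous map $E_\alpha\to E$ over $X$, equivariant for $\Gamma$ and $G$. In local trivializations it has the form $(x,g)\mapsto(x,\mu(x)g)$ with $\mu$ continuous, so it is an isomorphism.

\emph{Local maximality.} If $\cali$ is weakly locally maximal, choose a neighbourhood $U\subset\varphi^{-1}(W)$ of $a$ with $\cali_u\subset\cali_a$ for all $u\in U$. For $u\in U$ and $h\in\cali_u$, apply $f$ to the equality $h\,s(u)=s(u)\,\alpha_u(h)$. By \eqref{equiv}, this gives
$$
\alpha_a(h)\,f(s(u))=f(s(u))\,\alpha_u(h),
$$
so we may take $c(u)=f(s(u))^{-1}$.
\end{proof}

\section{Proper actions - Examples}

\subsection{Proper actions}\label{proper}
An action is \emph{proper} if its stabilizers are compact and the map $\theta\colon\Gamma\times X\to X\times X$, $\theta(\gamma,x)=(\gamma x,x)$, is closed. For Theorem~B we need three more facts from general topology (see \cite{Bo} and \cite{En}).

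\begin{itemize}
\item A closed continuous map with compact fibres remains closed when multiplied by the identity of any space.
\item The product of a paracompact space and a locally compact group is paracompact, hence normal.
\item The image of a normal space under a closed continuous surjection is normal. The same holds for paracompact spaces (Michael).
\end{itemize}

\begin{proof}[Proof of Theorem~B]
The hypotheses of Theorem~\ref{main} served only to apply Lemma~\ref{key}. As the stabilizers are compact, it suffices for the first assertion to check the conclusion of Lemma~\ref{top}.

Define $q\colon\Gamma\times A\to X$ by $q(\gamma,a)=\gamma\varphi(a)$. Since $X$ is Hausdorff, the section $\varphi$ is a closed embedding. If $C\subset\Gamma\times A$ is closed, then $q(C)$ is the preimage of the closed set $\theta(({\rm id}\times\varphi)(C))$ under $x\mapsto(x,\varphi\pi(x))$. So $q$ is a closed surjection. With $Z=\Gamma\times A\times G$, the composite $Z\to\Gamma\times A\to X$ is therefore a quotient map. It factors through $p$, so $p$ is a quotient map.

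Since $\cali=q^{-1}(\varphi(A))$, the projection $\cali\to A$ is closed, and its fibres are compact. Hence the map
$$
\cali\times\Gamma\times G\to Z,\qquad((h,a),\gamma,g)\mapsto(\gamma,a,g),
$$
is closed. The saturation of a closed set $D\subset Z$ for $\sim$ is the image under this map of the closed set defined by $(\gamma h,a,\alpha_a(h)^{-1}g)\in D$. So $Z\to E_\alpha$ is closed. As $Z$ is normal, so is $E_\alpha$, and we may take $B=A$.

Finally, $X=q(\Gamma\times A)$ is paracompact, so all its open covers are numerable.
\end{proof}

\subsection{Examples}

\begin{ccote}\label{cw}\emph{Split $\Gamma$-CW-complexes}.
Let $\Gamma$ be a Lie group and let $X$ be a split $\Gamma$-CW-complex with compact stabilizers. Its orbit space is a CW-complex, hence paracompact. A $\Gamma$-CW-complex with compact stabilizers is proper by \cite[Theorem~1.23]{Lu}. (Products there carry the compactly generated topology. This does not affect the proof above, since $x\mapsto(x,\varphi\pi(x))$ remains continuous.) Thus Theorem~B contains \cite[Theorem~4.5]{HH}.
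\end{ccote}

\begin{ccote}\emph{A groupoid which is not locally maximal}.
The following space appears in \cite[Remark~4.2]{HH}. Let $\Gamma=SO(3)$ act on $X=([0,1]\times S^2)/\{(1,x)\sim(0,-x)\}$, so that $A$ is a circle. A section is given by a path $v$ in $S^2$ with $v(1)=-v(0)$, and $\cali_t$ is the group of rotations about $v(t)$. As the axis must move, $\cali$ is not weakly locally maximal, but Theorem~A\,(i) still applies. Take $G=S^1$. A continuous representation sends the rotation of angle $\omega$ about $v(t)$ to $e^{in\omega}$, with $n\in\bbz$ independent of $t$. Comparing $t=0$ with $t=1$ gives $n=-n$. Since every principal $S^1$-bundle over $A$ is trivial, all equivariant bundles are split. Hence $X\times S^1$ is, up to isomorphism, the only $SO(3)$-equivariant principal $S^1$-bundle over $X$.
\end{ccote}

\begin{ccote}\label{hausdorff}\emph{The Hausdorff condition}.
This condition is implicit in \cite[Theorem~3.2]{HH}, whose proof begins by identifying $X$ with a locally compact Hausdorff model. It cannot be omitted. Let $\Gamma=G=\bbz/2$, and let $X$ be $\Gamma$ with the indiscrete topology. Then $A$, $\cali$ and $\repi$ are single points. However, the actions $\gamma(x,g)=(\gamma x,g)$ and $\gamma(x,g)=(\gamma x,\gamma g)$ on $X\times G$ give non-isomorphic split bundles, because every continuous map $X\to G$ is constant.
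\end{ccote}

\begin{thebibliography}{11}

\bibitem{Bo}
N.~Bourbaki, \emph{General topology, Chapters 1--4}, Springer-Verlag, Berlin, 1989.

\bibitem{Br}
G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, New York, 1972.

\bibitem{BD}
T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics, vol.~98, Springer-Verlag, New York, 1985.

\bibitem{En}
R.~Engelking, \emph{General topology}, second ed., Heldermann Verlag, Berlin, 1989.

\bibitem{Gl}
A.~M. Gleason, \emph{Spaces with a compact Lie group of transformations}, Proc. Amer. Math. Soc. \textbf{1} (1950), 35--43.

\bibitem{GP}
V.~Guillemin and A.~Pollack, \emph{Differential topology}, Prentice-Hall, Englewood Cliffs, N.J., 1974.

\bibitem{HH}
I.~Hambleton and J.-C. Hausmann, \emph{Equivariant bundles and isotropy representations}, Groups Geom. Dyn. \textbf{4} (2010), 127--162. Statements are cited with the numbering of arXiv:0704.2763, version of May 2009.

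\bibitem{La}
R.~K. Lashof, \emph{Equivariant bundles}, Illinois J. Math. \textbf{26} (1982), 257--271.

\bibitem{Lu}
W.~L\"uck, \emph{Transformation groups and algebraic $K$-theory}, Lecture Notes in Mathematics, vol.~1408, Springer-Verlag, Berlin, 1989.

\bibitem{Mo}
G.~D. Mostow, \emph{Equivariant embeddings in Euclidean space}, Ann. of Math. (2) \textbf{65} (1957), 432--446.

\bibitem{D}
T.~tom Dieck, \emph{Transformation groups}, de Gruyter Studies in Mathematics, vol.~8, Walter de Gruyter \& Co., Berlin, 1987.

\end{thebibliography}
\end{document}
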